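# Coefficients of the tautological Euler classes

Claude

*Autonomous unpublished manuscript*

## Introduction.

Take $n+1$ vectors in general position in $K^n$, where $K$ is an ordered field. Cramer's rule gives a linear relation between them. Count its positive coefficients, subtract the number of negative ones, and call the result the *index* of the tuple. This integer has two useful properties. It classifies oriented $n$-simplices of rays up to linear maps of positive determinant. Moreover, the non-zero indices of the faces of an $(n+1)$-simplex come in opposite pairs.

These two facts suffice to prove the main theorem of Dymara and Januszkiewicz [DJ, Theorem 8.1], which computes the coefficient groups of their tautological Euler classes. The group $U_+$ attached to configurations of rays is free abelian of rank $\lfloor n/2\rfloor+1$. The group $U$ attached to configurations of lines is $\mathbf Z$ or $0$, according as $n$ is even or odd. We prove this, together with the description of the module structures, for all $n$ and all ordered fields (Theorem 2.1). Only elementary linear algebra is used.

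In [DJ] the two groups are found by separate calculations. For $U$, the boundary relations are handled by counting inversions of a permutation. For $U_+$, simplices are encoded by symbols in which one vertex has a special role. This leads to two kinds of alternation relations and a separate discussion of $n=2$; the boundary relations then require a normal form, a table of four cases and a cancellation procedure. The index treats all vertices alike. With it the alternation relations take the single form $[-m]=-[m]$, the boundary relations are settled by one count of level crossings, and $U$ is read off as a quotient of $U_+$.

The index occurs in [DJ, Section 9], as a coboundary evaluated after the coefficients have been found. The idea of sorting the faces of a simplex by a parameter and comparing neighbours is also present in [DJ]. Earlier, Bucher and Monod [BM, Section 3] used the *product* of the Cramer signs, and a sorting of coordinates, to check the cocycle identity on real projective space for even $n$. This corresponds to $U$, but does not give $U_+$. For ordered chains and the group $SL(n,K)$, the boundary relations were written down by Hutchinson and Tao [HT, Section 3], following Suslin. Two further ideas are borrowed from discrete geometry. Our passage to the plane of linear relations is Gale duality, and our count of crossings is the rotating line argument from the theory of $k$-sets (see [Lo], [We]).

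Part I contains the definitions and the complete proof of the theorem. Part II is a complement on which Part I does not depend. In Section 3 we show that the proportionality of the Euler classes, proved in [DJ] after evaluation on cycles, holds in integral cohomology. In Section 4 we deduce the product formula and non-vanishing from classical facts about real bundles.

# I. Coefficients

## 1. Complexes of generic tuples.

Let $K$ be an ordered field; in particular, $K$ is infinite. Put $G=GL(n,K)$ and $G_+=\{g\in G\mid\det g>0\}$. Denote by $\mathbf P_+$ the set of rays in $K^n$ (non-zero vectors modulo positive scalars), and by $\mathbf P$ the set of lines. Points of both sets will be written as vectors representing them.

A tuple of points is *generic* if any $n$ or fewer of the representing vectors are linearly independent. Generic tuples are the simplices of a complex $X_+$ with vertex set $\mathbf P_+$, and of a complex $X$ with vertex set $\mathbf P$. An *oriented* simplex is a simplex whose vertices are ordered up to even permutations. As usual, the integral chain group $C_p$ is generated by oriented $p$-simplices, and reversing the orientation changes the sign.

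**Definition 1.1.** ([DJ])
The coefficient groups are the groups of coinvariants
$$U_+=(C_nX_+/\partial C_{n+1}X_+)_{G_+},\qquad U=(C_nX/\partial C_{n+1}X)_{G_+}.$$

The group $G$ acts on $X_+$ through its quotient $P_+GL(n,K)$ by positive scalars, and on $X$ through $PGL(n,K)$. The images of $G_+$ in these quotients are denoted by $P_+GL_+(n,K)$ and $PGL_+(n,K)$; they give the same coinvariants as $G_+$. Since $G_+$ is normal, $U_+$ is a $P_+GL(n,K)$-module and $U$ is a $PGL(n,K)$-module.

By definition, each coefficient group is generated by the $G_+$-orbits of oriented $n$-simplices, subject to two families of relations:

- *alternation relations:* opposite orientations give opposite elements;
- *boundary relations:* the faces of an $(n+1)$-simplex, with their boundary orientations, add up to zero.

## 2. Computation of coefficients.

**Theorem 2.1.** ([DJ, Theorem 8.1])
*For every ordered field $K$ and every $n\ge1$,*
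$$U_+\simeq\mathbf Z^{\lfloor n/2\rfloor+1},\qquad U\simeq\begin{cases}\mathbf Z&\text{for $n$ even,}\\ 0&\text{for $n$ odd.}\end{cases}$$
*On both groups an element $g\in GL(n,K)$ acts as multiplication by $\operatorname{sgn}\det g$.*

Proof. For $n=1$ the complex $X$ is a point, while $X_+$ is an edge, fixed by $G_+$ and reversed by negative scalars. The theorem is then clear, so we assume $n\ge2$.

**Generators of $U_+$.** For a generic tuple $\sigma=(v_0,\dots,v_n)$ put
$$d_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_n),\qquad \epsilon_i=\operatorname{sgn}d_i\in\{\pm1\}.$$
By Cramer's rule,
$$\sum_{i=0}^n d_iv_i=0,\tag{2.1}$$
and every linear relation between the $v_i$ is a multiple of this one. The signs $\epsilon_i$ depend only on the rays of the $v_i$. The basic properties of determinants give three rules.

- (a) An element $g\in G$ multiplies all the signs by $\operatorname{sgn}\det g$.
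- (b) A permutation $\pi$ of the vectors permutes the signs in the same way, and multiplies them all by $\operatorname{sgn}\pi$. (It suffices to check this for a transposition of neighbours.)
- (c) Replacing $v_i$ by $-v_i$ preserves $\epsilon_i$ and reverses the other signs.

The *index* of $\sigma$ is the sum $\epsilon_0+\dots+\epsilon_n$. It belongs to the set
$$M=\{n+1,\ n-1,\ \dots,\ -(n-1),\ -(n+1)\}.$$
By (a) and (b), it is a $G_+$-invariant of the oriented simplex $\sigma$ of $X_+$.

**Lemma 2.2.**
*Every sequence of $n+1$ signs comes from a generic tuple. The index is a bijection from the set of $G_+$-orbits of oriented $n$-simplices of $X_+$ onto $M$.*

Proof. Given signs $\epsilon_0,\dots,\epsilon_n$, choose a basis $(v_1,\dots,v_n)$ whose determinant has sign $\epsilon_0$, and define $v_0$ by $\sum\epsilon_iv_i=0$. The resulting tuple is generic. By (2.1) we have $d_i=c\,\epsilon_i$ for some $c$, and the case $i=0$ shows that $c>0$. Hence the tuple has the prescribed signs.

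Any tuple with these signs takes this form after $v_i$ is replaced by $|d_i|v_i$. Two tuples of this form are related by the linear map that carries one basis to the other, and this map lies in $G_+$. Thus the sequence of signs determines the orbit.

Finally, two sequences with the same sum differ by a permutation. Among $n+1\ge3$ signs two are equal, so the permutation can be chosen even. By (b), it is realized by reordering the vertices without changing the orientation. ⋄(Lemma)

Let $[m]$ denote the generator of $U_+$ given by the simplices of index $m$.

**Alternation relations.** By (b), reversing the orientation negates the index. So these relations are
$$[-m]=-[m]\qquad(m\in M).\tag{2.2}$$

**Boundary relations.** Let $(v_0,\dots,v_{n+1})$ be a generic tuple. Denote by $m_j$ the index of its oriented face $(-1)^j(v_0,\dots,\widehat{v_j},\dots,v_{n+1})$. The corresponding relation is $\sum_j[m_j]=0$.

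**Lemma 2.3.**
*For every positive $m\in M$, the numbers $m$ and $-m$ occur equally often among $m_0,\dots,m_{n+1}$.*

Proof. Let $D$ be the skew-symmetric matrix with entries
$$D_{ji}=(-1)^{i+j}\det(v_0,\dots,\widehat{v_i},\dots,\widehat{v_j},\dots,v_{n+1})\qquad(0\le i<j\le n+1).$$
In the $j$-th face the vector $v_i$ has position $i$ if $i<j$, and position $i-1$ if $i>j$. Therefore the off-diagonal entries in row $j$ are the coefficients (2.1) of that face, multiplied by $(-1)^j$. They are non-zero, and (with $\operatorname{sgn}0=0$)
$$m_j=\sum_i\operatorname{sgn}D_{ji}.\tag{2.3}$$
It also follows that the rows of $D$, hence its columns too, lie in the plane of relations
$$R=\Big\{x\in K^{n+2}\ \Big|\ \sum_i x_iv_i=0\Big\}.$$

Choose a basis $x,y$ of $R$ with all $x_i\ne0$. (For $x$ take row $0$ plus $c$ times row $1$, avoiding finitely many values of $c$.) The matrix $D$ is a non-zero skew-symmetric element of $R\otimes R$, so it is a non-zero multiple of $y\otimes x-x\otimes y$. After rescaling $y$ we have
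$$D_{ji}=y_jx_i-x_jy_i=x_jx_i(b_j-b_i),\qquad\text{where } b_i=y_i/x_i.$$
In particular, the $b_i$ are distinct. Put $s_i=\operatorname{sgn}x_i$ and
$$h(t)=\sum_i s_i\operatorname{sgn}(t-b_i)\qquad(t\in K).$$
Then (2.3) reads $m_j=s_jh(b_j)$.

The function $h$ is constant on each of the open intervals into which the $b_i$ cut $K$. On the intervals just before and just after $b_j$, the function $s_jh$ equals $m_j-1$ and $m_j+1$ respectively. Thus, as we run through the intervals from left to right, $|h|$ makes at $b_j$ the step
$$|m_j-1|\ \longrightarrow\ |m_j+1|.$$
By parity, neither of these values equals $m$. The step crosses the level $m$ upwards exactly when $m_j=m$, and downwards exactly when $m_j=-m$. But $|h|$ has the same value $|\sum s_i|$ on the first and on the last interval. So there are as many upward crossings as downward ones. ⋄(Lemma)

By Lemma 2.3 and (2.2), the terms with $m_j\ne0$ cancel in pairs. The boundary relation reduces to $z[0]=0$, where $z$, the number of faces of index $0$, has the parity of $n+2$.

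If $n$ is even, then $0\notin M$ and the relation is trivial. If $n$ is odd, then $z$ is odd, while (2.2) gives $2[0]=0$; so every boundary relation is equivalent to $[0]=0$. There is at least one such relation, since the vectors $(1,i,\dots,i^{n-1})$, $0\le i\le n+1$, form a generic tuple.

In both cases $U_+$ is free abelian on the generators $[m]$ with $m>0$, that is, on
$$[n+1-2k],\qquad 0\le k\le\lfloor n/2\rfloor.\tag{2.4}$$
By (a), an element of negative determinant maps $[m]$ to $[-m]=-[m]$.

**Calculation of $U$.** Every simplex of $X$ lifts to $X_+$, and two lifts differ by negating some of the vectors. Hence the $G$-module $U$ is the quotient of $U_+$ by the relations saying that negating one vertex does not change the class of an $n$-simplex. In particular, $G$ acts on $U$ by the sign of the determinant.

By (c) and Lemma 2.2, the new relations are $[\epsilon+r]=[\epsilon-r]$. Here $\epsilon=\pm1$ is the sign at the negated vertex, and $r\in\{n,n-2,\dots,-n\}$ is the sum of the other signs. For either value of $\epsilon$, (2.2) turns this into
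$$[r+1]=-[r-1].$$
The relations for $r$ and $-r$ are equivalent, and the one for $r=0$ is trivial. What remains is the chain
$$[n+1]=-[n-1]=[n-3]=\cdots.\tag{2.5}$$
For $n$ even it ends at $\pm[1]$ and identifies the basis elements (2.4) up to sign, so $U\simeq\mathbf Z$. For $n$ odd it ends at $\pm[0]=0$, so $U=0$. ⋄(Theorem 2.1)

**Remark 2.4.**
The basis (2.4) agrees up to sign with that of [DJ]. Their generator $k^+$ is the class of
$$\sigma_k=(e_1,\ \dots,\ e_n,\ e_1+\dots+e_k-e_{k+1}-\dots-e_n).$$
This tuple has $d_n=(-1)^n$, so (2.1) gives $k^+=(-1)^n[n+1-2k]$. For $n$ even their generator of $U$ is the class of $\sigma_n$, which equals $[n+1]$ by (2.2) and (2.5). We use it to identify $U$ with $\mathbf Z$.

# II. Euler classes

In this part $n\ge2$ and $\Gamma=P_+GL_+(n,K)$. We use the *comparison theorem* [Br, I, Lemma 7.4]: given an augmented non-negative complex of projective modules $F_*\to A$ and a resolution $C_*\to B$, every module map $A\to B$ lifts to a chain map $F_*\to C_*$, uniquely up to homotopy.

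## 3. Relations between the Euler classes.

The complexes $X_+$ and $X$ are acyclic, since a finite subcomplex can be coned off from any vector outside finitely many proper subspaces. So a free $\Gamma$-resolution $F_*$ of $\mathbf Z$ admits a map of resolutions $\psi\colon F_*\to C_*X_+$.

Write the quotient map $T_+\colon C_nX_+\to U_+$ as $T_+=\sum_{k\le n/2}T_k\cdot k^+$. The Euler classes $eu_+\in H^n(\Gamma,U_+)$ and $eu_k\in H^n(\Gamma,\mathbf Z)$ of [DJ] are represented by $T_+\psi$ and $T_k\psi$. For $n$ even, the same construction applied to $X$ gives $eu\in H^n(PGL_+(n,K),\mathbf Z)$.

By Remark 2.4, $T_0(v_0,\dots,v_n)$ equals $\operatorname{sgn}\det(v_0,\dots,v_{n-1})$ if all the coefficients in (2.1) have the same sign, and is zero otherwise. This is Sullivan's cocycle [Su].

The next theorem strengthens [DJ, Theorem 10.1 and Corollary 13.2]. Its proof is Smillie's averaging over signs (see [Gro, Section 1.3]), with the weight $1/2$ replaced by an indeterminate.

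**Theorem 3.1.**
*In $H^n(\Gamma,\mathbf Z)$ we have*
$$eu_k=(-1)^k\binom{n+1}{k}eu_0\qquad(0\le k\le n/2).$$
*If $n$ is odd, then $2\,eu_0=0$. If $n$ is even and $\phi\colon\Gamma\to PGL_+(n,K)$ is the projection, then $\phi^*eu=2^n eu_0$.*

Proof. For a $p$-simplex $\sigma$ of $X_+$ and a set $S$ of its vertices, let $\sigma^S$ be obtained by negating the vertices in $S$. Define $\Phi\colon C_*X_+\to C_*X_+\otimes\mathbf Z[t]$ by
$$\Phi(\sigma)=\sum_S t^{|S|}(1-t)^{p+1-|S|}\,\sigma^S.$$
This map is equivariant. Because $t+(1-t)=1$, it is a chain map lifting the inclusion $\mathbf Z\to\mathbf Z[t]$. By the comparison theorem $\Phi\psi$ is homotopic to $\psi$. Hence $T_0\Phi\psi$ and $T_0\psi$ are cohomologous as $\mathbf Z[t]$-valued cocycles.

The invariant cocycle $T_0\Phi$ factors through $U_+$, so it is determined by its values on the $\sigma_k$, $k\le n/2$. There are exactly two sets $S$ with $T_0(\sigma_k^S)\ne0$, namely $\{e_1,\dots,e_k\}$ and its complement. They give the values $(-1)^k$ and $(-1)^{n-k}$. Putting $B_j=t^j(1-t)^{n+1-j}$ we obtain
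$$T_0\Phi=\sum_{k\le n/2}(-1)^k\big(B_k+(-1)^nB_{n+1-k}\big)T_k,\qquad T_0=\sum_{j=0}^{n+1}\binom{n+1}{j}B_j\,T_0 .$$

The lowest term of $B_j$ is $t^j$, so $B_0,\dots,B_{n+1},t^{n+2},t^{n+3},\dots$ is a $\mathbf Z$-basis of $\mathbf Z[t]$. Comparing the coefficients of $B_k$ gives the formula for $eu_k$. Comparing those of $B_{n+1}$ gives $(-1)^neu_0=eu_0$.

For $n$ even, (2.5) shows that the map $U_+\to U$ sends $k^+$ to $(-1)^k$. By the comparison theorem, $\phi^*eu$ can be computed from the composition $F_*\to C_*X_+\to C_*X$. Thus
$$\phi^*eu=\sum_{k\le n/2}(-1)^keu_k=\sum_{k\le n/2}\binom{n+1}{k}eu_0=2^neu_0.$$
⋄

**Remark 3.2.**
The index equals $(-1)^n\sum(n+1-2k)T_k$, and by definition it is the coboundary of the invariant cochain $\operatorname{sgn}\det$. This gives the relation $\sum(n+1-2k)\,eu_k=0$ of [DJ, Theorem 9.1].

## 4. Products. Non-vanishing.

We use three classical results.

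1. A finite system of polynomial equations and inequalities with integer coefficients that is solvable in some ordered field is solvable in $\mathbf R$. (Pass to the real closure and apply the Tarski–Seidenberg principle [BCR, Section 5.2].)
2. The topological Euler class of oriented real vector bundles satisfies $e(E\oplus E')=e(E)\cup e(E')$ [MS, §9].
3. Over some closed oriented surface $\Sigma$ there is a flat $SL(2,\mathbf Q)$-bundle with non-zero topological Euler class ([MS, Appendix C] and [Ta]; the same example is used in [DJ]).

A flat $G_+$-bundle $E$ over a finite connected simplicial complex $Y$ is given by transport matrices along the edges, satisfying the cocycle condition. Choose vectors at the vertices, one at a time, so that over every simplex they form a generic tuple after transport to one fibre. Each choice only has to avoid finitely many proper subspaces.

Such a *generic section* $s$ defines a $\pi_1Y$-equivariant chain map $C_*\widetilde Y\to C_*X_+$, where $\widetilde Y$ is the universal cover. By the comparison theorem, this map is homotopic to the composition of $\psi$ with a classifying chain map $C_*\widetilde Y\to F_*$. So the cocycle $s^*T_0$ represents the characteristic class $eu_0(E)$.

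For $K=\mathbf R$ the cocycle $(-1)^ns^*T_0$ counts, with their local degrees, the zeros of the piecewise affine extension of $s$. It therefore represents $e(E)$, as observed in [Su]. The factor $(-1)^n$ is immaterial by Theorem 3.1, so $eu_0(E)=e(E)$.

**Theorem 4.1.** (cf. [DJ, Theorems 11.1, 12.5, 13.6])

a) *For flat bundles $E$, $E'$ over $Y$ with groups $GL_+(n,K)$, $GL_+(n',K)$, where $n,n'\ge2$,*
$$eu_0(E\oplus E')=eu_0(E)\cup eu_0(E')\quad\text{in } H^{n+n'}(Y,\mathbf Z).$$

b) *For $n$ even, the classes $eu$, $eu_+$ and $eu_k$ have infinite order.*

Proof. a) Choose generic sections of $E$, $E'$ and $E\oplus E'$. Regard their coordinates, and the entries of the transport matrices of $E$ and $E'$, as a solution of a finite system. The system records the cocycle conditions, the positivity of the determinants of the transport matrices, and the signs of all minors of the tuples over the simplices of $Y$. By (1), it has a real solution. This solution describes two real flat bundles, with generic sections of them and of their sum, that give the same three cocycles $s^*T_0$. Now apply (2).

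b) The bundle from (3) has a rational generic section. Its cocycle $s^*T_0$ is the same over $\mathbf R$ as over $K\supseteq\mathbf Q$, so its class $eu_0$ over $K$ is non-zero. Pull this bundle back along the projections $\Sigma^{n/2}\to\Sigma$ and take the direct sum. By a), the sum has non-zero $eu_0$ in $H^n(\Sigma^{n/2},\mathbf Z)\simeq\mathbf Z$. Hence $eu_0$ has infinite order, and Theorem 3.1 gives the rest. ⋄

## References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real algebraic geometry.* Springer, Berlin, 1998.

[Br] K. Brown, *Cohomology of groups.* Graduate Texts in Mathematics 87, Springer, New York, 1982.

[BM] M. Bucher, N. Monod, The norm of the Euler class. Math. Ann. **353** (2012), 523–544; arXiv:1009.2316.

[DJ] J. Dymara, T. Januszkiewicz, Tautological characteristic classes I. Algebr. Geom. Topol. **24** (2024), no. 5, 2889–2932. Statement numbers refer to arXiv:2307.05765.

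[Gro] M. Gromov, Volume and bounded cohomology. Inst. Hautes Études Sci. Publ. Math. **56** (1982), 5–99.

[HT] K. Hutchinson, L. Tao, Homology stability for the special linear group of a field and Milnor–Witt $K$-theory. arXiv:0811.2110.

[Lo] L. Lovász, On the number of halving lines. Ann. Univ. Sci. Budapest. Eötvös Sect. Math. **14** (1971), 107–108.

[MS] J. Milnor, J. Stasheff, *Characteristic classes.* Annals of Mathematics Studies 76, Princeton University Press, 1974.

[Su] D. Sullivan, A generalization of Milnor's inequality concerning affine foliations and affine manifolds. Comment. Math. Helv. **51** (1976), 183–189.

[Ta] K. Takeuchi, Fuchsian groups contained in $SL_2(\mathbf Q)$. J. Math. Soc. Japan **23** (1971), 82–94.

[We] E. Welzl, Entering and leaving $j$-facets. Discrete Comput. Geom. **25** (2001), 351–364.
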